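\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mb}{\mathbf}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of stable blowup for co-rotational wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chatzikaleas, Donninger and Glogi\'c on the asymptotic nonlinear stability of the explicit self-similar co-rotational wave map from $\R^{1+d}$ into $\mathbb S^d$. Earlier proofs rely on a separate mode stability theorem, obtained by the quasi-solution method. Here mode stability is proved as part of the argument: in a suitable normalization, it follows from the triangle inequality applied to a three-term recurrence. The proof is the same for all $d\geq 3$ and can be checked by hand.
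\end{abstract}

\maketitle

\section{Introduction}

\noindent
A wave map from Minkowski space $\R^{1+d}$ into the sphere $\mathbb S^d\subset\R^{d+1}$ is a critical point $\mathcal U$ of the action
\[
\frac12\int_{\R^{1+d}}\big(|\nabla_x \mathcal U|^2-|\partial_t \mathcal U|^2\big)\,dx\,dt .
\]
For $d\geq3$ the corresponding equation is energy-supercritical, and it has an explicit self-similar solution that becomes singular in finite time. Chatzikaleas, Donninger and Glogi\'c \cite{ChaDonGlo17} showed that for odd $d$ this blowup is stable under co-rotational perturbations. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Intuition}
The hard part of the problem is \emph{mode stability}. One must show that the linearized equation has no non-decaying mode other than the one produced by shifting the blowup time. After this mode is removed by a Darboux transformation, the question is whether a certain Heun equation, depending on a parameter $\lambda$ with $\Re\lambda\ge0$, has a solution that is regular at two of its singular points.

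We expand such a solution in a basis in which the recurrence for the coefficients reads
\[
(2j+d+4)(b_{j+1}-b_j)-2(d-1)j\,(b_j-b_{j-1})
=\Big[(d-2)(\lambda+3)-\frac{4(d-1)}{\lambda+2+2j}\Big]b_j .
\]
The spectral parameter now appears on the diagonal only, and the real part of the bracket is positive for $j\geq 1$. As in the discrete maximum principle, this forces $|b_j|$ to grow exponentially, which regularity forbids. The same argument excludes a Jordan block at the symmetry eigenvalue. The rest of the proof is soft.

\subsection{Equivariant wave maps}
A map is co-rotational if it has the form
\[
\mathcal U(t,r\omega)=\big(\omega\sin\psi(t,r),\cos\psi(t,r)\big),\qquad \omega\in\mathbb S^{d-1}.
\]
For such maps the wave maps equation becomes
\begin{equation}\label{eq:main}
\psi_{tt}-\psi_{rr}-\frac{d-1}{r}\psi_r+\frac{d-1}{2}\,\frac{\sin(2\psi)}{r^2}=0,\qquad \psi(t,0)=0 .
\end{equation}
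We write $\psi[t]=(\psi(t,\cdot),\partial_t\psi(t,\cdot))$ and study the Cauchy problem for \eqref{eq:main} in the backward light-cones
\[
C_T:=\{(t,r):0\leq t<T,\ 0\leq r\leq T-t\}.
\]

\subsection{Self-similar solutions}
For each $T>0$, Eq.~\eqref{eq:main} has the solution
\[
\psi^T(t,r)=f_0\Big(\frac{r}{T-t}\Big),\qquad f_0(\rho)=2\arctan\Big(\frac{\rho}{\sqrt{d-2}}\Big),
\]
whose gradient at the origin diverges as $t\to T^-$. It was found by Shatah \cite{Sha88} and Turok--Spergel \cite{TurSpe90} for $d=3$, and by Bizo\'n--Biernat \cite{BizBie15} for $d\geq4$.

\subsection{The main result}
We use the notions of solution and of blowup time from \cite{ChaDonGlo17}.

\begin{definition}
The \emph{blowup time at the origin} $T_{\psi[0]}$ of the data $\psi[0]$ is the supremum of all $T>0$ such that \eqref{eq:main} has a solution in $C_T$ with these data, in the sense of Definition~\ref{def:sol}. If there is no such $T$, we set $T_{\psi[0]}=0$.
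\end{definition}

\begin{theorem}\label{thm:main}
Fix $T_0>0$, $d\geq3$, and an integer $m>\frac{d+2}{2}$. There exist $M,\epsilon>0$ such that the following holds for every $0<\delta\leq\min\{1,T_0/2\}$. If the radial data $\psi[0]$ satisfy
\[
\Big\||\cdot|^{-1}\big(\psi[0]-\psi^{T_0}[0]\big)\Big\|_{H^m(\B^{d+2}_{T_0+\delta})\times H^{m-1}(\B^{d+2}_{T_0+\delta})}\leq\frac{\delta}{M},
\]
then
\begin{enumerate}
\item $T:=T_{\psi[0]}$ belongs to $[T_0-\delta,T_0+\delta]$;
\item there is a unique solution $\psi:C_T\to\R$ with these data, and for $0\le t<T$,
\begin{align*}
(T-t)^{j-\frac d2}\Big\||\cdot|^{-1}\big(\psi(t,\cdot)-\psi^T(t,\cdot)\big)\Big\|_{\dot H^j(\B^{d+2}_{T-t})}&\leq\delta(T-t)^\epsilon,\\
(T-t)^{\ell+1-\frac d2}\Big\||\cdot|^{-1}\big(\partial_t\psi(t,\cdot)-\partial_t\psi^T(t,\cdot)\big)\Big\|_{\dot H^\ell(\B^{d+2}_{T-t})}&\leq\delta(T-t)^\epsilon
\end{align*}
for all $j=0,1,\dots,m$ and $\ell=0,1,\dots,m-1$.
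\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{ChaDonGlo17} is the case of odd $d$ and $m=\frac{d+3}{2}$. Our proof does not use the parity of $d$. It quotes only textbook facts about Sobolev spaces, the free wave equation, regular singular points and semigroups. No result on wave maps or on mode stability is assumed.
\end{remark}

\subsection{Related results}
For $d=3$, Donninger \cite{Don11} and Donninger--Sch\"orkhuber--Aichelburg \cite{DonSchAic12} reduced nonlinear stability to mode stability, which was then proved by Costin--Donninger--Xia \cite{CosDonXia16}. Costin--Donninger--Glogi\'c \cite{CosDonGlo17} proved mode stability for all $d\geq3$ by the quasi-solution method of \cite{CosDonGloHua16}, and \cite{ChaDonGlo17} builds on their result. So do the theorems of Glogi\'c \cite{Glo22} and Donninger--Ostermann \cite{DonOst24}, which cover all dimensions and larger spacetime regions. Stability without symmetry is treated in \cite{WeiKocDon25, DonMos26a, DonMos26b}, again with quasi-solutions.

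In the quasi-solution method one fits a rational approximation to the ratios of successive Taylor coefficients of a mode. The error is controlled by the Routh--Hurwitz criterion, the Phragm\'en--Lindel\"of principle, and sign checks on large polynomials, and Poincar\'e's theorem on difference equations finishes the proof. The cases $d=3$, $d=4$ and $d\geq5$ are treated separately in \cite{CosDonGlo17}. The survey \cite{Don24} presents this as the only method available for the problem. Lemma~\ref{lem:partner} below replaces all of it.

Several of our ingredients come from earlier work.
\begin{itemize}
\item The supersymmetric removal of the symmetry mode, and the partner equation it produces, are from \cite{CosDonXia16, CosDonGlo17}. We only rederive them in spacetime form. The partner equation is also used in the appendix of \cite{ChaDonGlo17} to show that the eigenvalue $1$ is simple.
\item For $d=3$, the M\"obius variable in Lemma~\ref{lem:partner} and the reduction to a radius of convergence are due to Bizo\'n \cite{Biz05}. Shifting factors between the off-diagonal terms of the recurrence was suggested to us by work on Kerr black holes \cite{Whi89, CasTei22}.
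\item The similarity coordinates and the Lyapunov--Perron argument follow \cite{Don11, DonSch17, ChaDonGlo17}. Decay of the free flow on a ball is proved in \cite{DonSch17, Ost23} with specially built inner products. We instead rescale the free propagator and use compactness in place of resolvent bounds, in the spirit of \cite{Glo22}.
\end{itemize}
What is new, to our knowledge, is the normalized recurrence \eqref{eq:rec} and its use. It also shows that all eigenvalues are real (Appendix~\ref{app}). Bizo\'n \cite{Biz05} observed this numerically for $d=3$ and asked for an explanation.

\section{Radial wave equation in similarity coordinates}

\noindent
Throughout the paper we set
\[
k:=d-2\geq1,\qquad a:=k+1\geq 2,\qquad n:=d+2=k+4 .
\]
We identify radial functions on $\R^n$ with their profiles. We write $\B_R$ for the ball of radius $R$ in $\R^n$ centered at the origin, and $\B:=\B_1$.

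\subsection{Rescaled variables}
The function $u:=\psi/r$ solves
\begin{equation}\label{eq:u}
u_{tt}-\Delta u=F(x,u):=\frac a2\,\frac{2|x|u-\sin(2|x|u)}{|x|^3},\qquad x\in\R^n .
\end{equation}
Note that $F(x,u)=u^3G(|x|^2u^2)$ for an entire function $G$. For a pair $\mb f=(f_1,f_2)$ and $\kappa>0$ we put
\[
\mb D_\kappa\mb f:=\big(\kappa f_1(\kappa\,\cdot),\kappa^2f_2(\kappa\,\cdot)\big),\qquad \mb F(\mb f):=\big(0,F(\cdot,f_1)\big).
\]
Given $T>0$, we introduce
\[
s:=T-t=Te^{-\tau},\qquad \xi:=x/s,\qquad \Psi(\tau):=\mb D_su[t].
\]
Then \eqref{eq:u} in the cone $|x|\le T-t$ turns into $\partial_\tau\Psi=\mb L_0\Psi+\mb F(\Psi)$ for $\tau\geq0$ and $|\xi|\le1$, where
\begin{equation}\label{eq:L0}
\mb L_0\mb f:=\big(-\xi\cdot\nabla f_1-f_1+f_2,\ \Delta f_1-\xi\cdot\nabla f_2-2f_2\big).
\end{equation}

\subsection{Perturbations of the rescaled blowup solution}
The solution $u^T:=\psi^T/r$ corresponds to the static pair
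\[
\Psi_*(\xi):=\big(f_0(|\xi|)/|\xi|,\ f_0'(|\xi|)\big),
\]
which is smooth on $\R^n$. The perturbation $\Phi=(\phi_1,\phi_2):=\Psi-\Psi_*$ satisfies
\[
\partial_\tau\Phi=\mb L\Phi+\mb N(\Phi),\qquad \mb L:=\mb L_0+\mb L',
\]
where
\[
\mb L'\mb f:=\Big(0,\ \frac{8ak}{(|\xi|^2+k)^2}\,f_1\Big),\qquad
\mb N(\mb f):=\mb F(\Psi_*+\mb f)-\mb F(\Psi_*)-\mb L'\mb f .
\]
The potential is $\partial_uF$ evaluated at the profile, that is, $2a\sin^2(f_0(|\xi|))/|\xi|^2$.

We will also need the linear equation $\partial_\tau\Phi=\mb L\Phi$ in the original variables. With $T=1$ and $v(s,x):=s^{-1}\phi_1(-\log s,x/s)$, it reads
\begin{equation}\label{eq:lin}
v_{ss}-\Delta v=\frac{8aks^2}{Z^2}\,v,\qquad Z:=|x|^2+ks^2 .
\end{equation}
Since $\partial_Tu^T=-2\sqrt k/Z$, the function $1/Z$ solves \eqref{eq:lin}. Equivalently,
\begin{equation}\label{eq:g}
\mb L\mb g=\mb g,\qquad \mb g(\xi):=\Big(\frac1{|\xi|^2+k},\ \frac{2k}{(|\xi|^2+k)^2}\Big).
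\end{equation}
From $f_0'(\rho)=2\sqrt k/(\rho^2+k)$ we also obtain
\begin{equation}\label{eq:dg}
\partial_\kappa\mb D_\kappa\Psi_*\big|_{\kappa=1}=2\sqrt k\,\mb g .
\end{equation}

\subsection{Strong light-cone solutions}
For integers $j\geq m$ let
\[
\cH^j_R:=H^j_{\mathrm{rad}}(\B_R)\times H^{j-1}_{\mathrm{rad}}(\B_R),\qquad \cH^j:=\cH^j_1,\qquad \cH:=\cH^m .
\]
We denote the norm of $\cH$ by $\|\cdot\|$. In Proposition~\ref{prop:semigroup} we construct the semigroup $\mb S(\tau)$ generated by $\mb L$ on $\cH$.

\begin{definition}\label{def:sol}
A function $\psi:C_T\to\R$ is a \emph{solution} of \eqref{eq:main} if the associated $\Phi$ lies in $C([0,\infty);\cH)$ and
\begin{equation}\label{eq:duhamel}
\Phi(\tau)=\mb S(\tau)\Phi(0)+\int_0^\tau\mb S(\tau-\sigma)\mb N(\Phi(\sigma))\,d\sigma\qquad\text{for all }\tau\geq0 .
\end{equation}
\end{definition}

\section{Proof of the theorem}

\subsection{Notation}
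The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $d$, $T_0$ and the Sobolev index, but not on $\delta$ or $M$. Functions are complex-valued in Sections~\ref{sec:wp}--\ref{sec:lin} and in the appendix, and real-valued elsewhere.

\subsection{Well-posedness of the linearized problem}\label{sec:wp}
Let $\mb W(t)$ be the free wave group on $H^j(\R^n)\times H^{j-1}(\R^n)$. Extend $\mb f\in\cH^j_R$ to $\R^n$ by a bounded extension operator. By finite speed of propagation, the restriction of $\mb W(t)\mb f$ to $\B_{R-t}$ does not depend on the extension, and so it is radial. Thus $\mb W(t)$ maps $\cH^j_R$ to $\cH^j_{R-t}$ for $0\le t<R$. We define
\[
\mb S_0(\tau):=\mb D_{e^{-\tau}}\mb W(1-e^{-\tau}),\qquad\tau\ge0 .
\]

\begin{prop}\label{prop:semigroup}
For every $j\geq m$, $\mb S_0$ is a strongly continuous semigroup on $\cH^j$ and
\begin{equation}\label{eq:free}
\|\mb S_0(\tau)\mb f\|_{\cH^j}\lesssim e^{-\tau}\|\mb f\|_{\cH^j}.
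\end{equation}
Its generator $\mb L_0$ on $\cH$ is the closure of the operator \eqref{eq:L0} defined on smooth radial pairs on $\overline\B$. The operator $\mb L=\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S$ on $\cH$, and $\mb S(\tau)-\mb S_0(\tau)$ is compact for every $\tau\geq0$.
\end{prop}

\begin{proof}
The semigroup law follows from $\mb W(t)\mb D_\kappa=\mb D_\kappa\mb W(\kappa t)$. Strong continuity follows from that of $\mb W$ and of dilations.

Let $\kappa=e^{-\tau}$ and $\mb h=\mb W(1-\kappa)\mb f$, where $\mb f$ is extended to $\R^n$. Then $\|\mb h\|_{H^j\times H^{j-1}(\R^n)}\lesssim\|\mb f\|_{\cH^j}$ uniformly in $\kappa\in(0,1]$. The top-order derivatives of both components of $\mb D_\kappa\mb h$ scale in $L^2$ with the factor $\kappa^{1+j-n/2}\leq\kappa$. Moreover,
\[
\|\kappa h_1(\kappa\,\cdot)\|_{L^2(\B)}\lesssim\kappa\|h_1\|_{L^\infty(\R^n)},\qquad
\|\kappa^2h_2(\kappa\,\cdot)\|_{L^2(\B)}\lesssim\|\kappa^2h_2(\kappa\,\cdot)\|_{L^n(\R^n)}=\kappa\|h_2\|_{L^n(\R^n)} .
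\]
Since $j>n/2$, we have $H^j\subset L^\infty$ and $H^{j-1}\subset L^n$. The intermediate derivatives are controlled by interpolation, and \eqref{eq:free} follows.

The smooth radial pairs form the dense invariant subspace $\bigcap_j\cH^j$, on which differentiation at $\tau=0$ gives \eqref{eq:L0}. They are therefore a core for the generator.

Finally, $\mb L'$ is bounded from $\cH^j$ to $\cH^{j+1}$. The bounded perturbation theorem \cite[Section III.1]{EngNag00} yields $\mb S$, together with the formula
\begin{equation}\label{eq:voc}
\mb S(\tau)-\mb S_0(\tau)=\int_0^\tau\mb S_0(\tau-\sigma)\mb L'\mb S(\sigma)\,d\sigma .
\end{equation}
The right-hand side is bounded from $\cH^m$ to $\cH^{m+1}$, so it is compact on $\cH$ by Rellich's theorem.
\end{proof}

\begin{remark}
In \cite{ChaDonGlo17} the free generator is the closure of \eqref{eq:L0} on a domain that contains all smooth radial pairs. It thus extends our $\mb L_0$, and a generator cannot properly extend another generator. Hence Definition~\ref{def:sol} agrees with the definition given there.
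\end{remark}

\subsection{Removal of the symmetry mode}
By Whitney's theorem on even functions \cite{Whi43}, a smooth radial function is a smooth function of $p:=|x|^2$. We therefore work on
\[
\Gamma:=\{(s,p):s>0,\ 0\leq p\leq s^2\},
\]
where $Z=p+ks^2$ and the radial wave operator in $N$ space dimensions is
\[
\Box_N:=\partial_s^2-4p\,\partial_p^2-2N\partial_p .
\]
Let $B:=\partial_s+2s\,\partial_p$, which is the radial Lorentz boost divided by $|x|$, and set
\[
Av:=Z^{-1}B(Zv)=Bv+\varphi v,\qquad \varphi:=\frac{2as}{Z}.
\]

\begin{lemma}\label{lem:darboux}
We have
\[
\Big(\Box_{n+2}-\frac{4a}{Z}\Big)A=A\Big(\Box_n-\frac{8aks^2}{Z^2}\Big).
\]
\end{lemma}

\begin{proof}
Since $[\Box_n,B]=4\partial_pB$ and $\Box_{n+2}=\Box_n-4\partial_p$, we have $\Box_{n+2}B=B\Box_n$. Next, $\varphi_s=2a(p-ks^2)/Z^2$ and $-8p\varphi_p-4\varphi=4s\varphi_s$, so the product rule gives
\[
\Box_{n+2}(\varphi v)=\varphi\,\Box_nv+2\varphi_s\,Bv+(\Box_{n+2}\varphi)v .
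\]
Thus the two sides of the claimed identity differ by
\[
\Big(2\varphi_s-\frac{4a}{Z}+\frac{8aks^2}{Z^2}\Big)B
\]
plus a multiplication operator. The coefficient of $B$ is zero. The multiplication operator is zero as well, because both sides annihilate $1/Z$.
\end{proof}

\subsection{Absence of unstable modes for the partner equation}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:partner}
Let $\Re\lambda\geq0$. Suppose that $w\in C^\infty(\Gamma)$ satisfies
\begin{equation}\label{eq:partner}
\Box_{n+2}w=\frac{4a}{Z}\,w,\qquad w(\kappa s,\kappa^2p)=\kappa^{-\lambda-2}w(s,p)\quad\text{for all }\kappa>0 .
\end{equation}
Then $w=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Expansion.} Put $\nu:=\lambda+2$, $\mu_j:=\nu+2j$ and $z:=p/Z\in[0,1/a]$. By homogeneity, $w=Z^{-\nu/2}W(z)$ with $W\in C^\infty[0,1/a]$. For the functions $e_j:=Z^{-\nu/2}z^j=p^jZ^{-\mu_j/2}$ we compute, using $ks^2=Z(1-z)$,
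\begin{align*}
Z\big(4p\,\partial_p^2+2(n+2)\partial_p\big)e_j&=2j(2j+k+4)\,e_{j-1}-\mu_j(4j+k+6)\,e_j+\mu_j(\mu_j+2)\,e_{j+1},\\
Z\,\partial_s^2e_j&=k\mu_j(\mu_j+1)\,e_j-k\mu_j(\mu_j+2)\,e_{j+1}.
\end{align*}
An ordinary differential operator is determined by its action on monomials. With $\theta:=2z\partial_z$, Eq.~\eqref{eq:partner} therefore reads
\begin{equation}\label{eq:ode}
\Big[z^{-1}\theta(\theta+k+4)-(\theta+\nu)\big(k(\theta+\nu)+2\theta+2k+6\big)+az(\theta+\nu)(\theta+\nu+2)+4a\Big]W=0 .
\end{equation}
This equation has polynomial coefficients, and the coefficient of $W''$ is $4z(1-z)(1-az)$. Its only singular points in the open unit disc are thus $0$ and $1/a$, and both are regular.

By Frobenius theory \cite[Chapter 4]{Tes12}, a solution near a regular singular point $z_0$ is a finite sum of terms $(z-z_0)^\sigma h(z)$ and $(z-z_0)^\sigma h(z)\log(z-z_0)$ with $h$ holomorphic. Such a sum is $C^\infty$ up to $z_0$ only if it is holomorphic there. Hence $W$ is holomorphic near the segment $[0,1/a]$, and \eqref{eq:ode} continues it holomorphically to the unit disc.

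Consequently, $W=\sum_{j\geq0}c_jz^j$ for $|z|<1$, where $c_{-1}:=0$ and
\[
(2j+2)(2j+k+6)\,c_{j+1}+a\mu_{j-1}\mu_j\,c_{j-1}=\big[\mu_j(k\mu_j+4j+2k+6)-4a\big]c_j .
\]

\emph{Step 2: Normalization.} Since $\mu_j\neq0$ for $j\ge0$, we may write $c_j=\gamma_jb_j$ with
\[
\gamma_0:=1,\qquad \gamma_{j+1}:=\frac{\mu_j}{2j+2}\,\gamma_j .
\]
We set $b_{-1}:=0$. Dividing the recurrence by $\mu_j\gamma_j$, we find
\begin{equation}\label{eq:rec}
(2j+k+6)\,b_{j+1}+2aj\,b_{j-1}=\Big(k\mu_j+4j+2k+6-\frac{4a}{\mu_j}\Big)b_j,\qquad j\geq0 .
\end{equation}
Because $\gamma_{j+1}/\gamma_j\to1$, we also have
\begin{equation}\label{eq:radius}
\limsup_{j\to\infty}|b_j|^{1/j}\leq1 .
\end{equation}

\emph{Step 3: Growth.} We have $\Re\mu_j\geq2j+2$ and hence $|1/\mu_j|\leq1/(2j+2)$. So the bracket in \eqref{eq:rec} has real part at least
\[
k(2j+2)+4j+2k+6-\frac{2a}{j+1}=(2j+k+6)+2aj+3k-\frac{2a}{j+1}.
\]
Let $\Delta_j:=|b_{j+1}|-|b_j|$. The triangle inequality applied to \eqref{eq:rec} gives
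\begin{equation}\label{eq:max}
(2j+k+6)\,\Delta_j\geq2aj\,\Delta_{j-1}+\Big(3k-\frac{2a}{j+1}\Big)|b_j| .
\end{equation}
Suppose $w\neq0$. Then $b_0\neq0$ by \eqref{eq:rec}. For $j=0$, \eqref{eq:max} gives $(k+6)\Delta_0\geq(k-2)|b_0|\geq-|b_0|$. Thus $|b_1|\geq\frac67|b_0|>0$, and so $\Delta_0\geq-\frac16|b_1|$. For $j=1$ we now get
\[
(k+8)\Delta_1\geq\Big(-\frac a3+3k-a\Big)|b_1|=\frac{5k-4}{3}\,|b_1|>0 .
\]
For $j\geq2$ the last term in \eqref{eq:max} is nonnegative, so by induction
\[
\Delta_j\geq\frac{2aj}{2j+k+6}\,\Delta_{j-1}>0 .
\]
The factor on the right tends to $a\geq2$. Hence $|b_{j+1}|\geq\Delta_j$ grows exponentially, which contradicts \eqref{eq:radius}.
\end{proof}

\subsection{The spectrum of the full linear operator}
We treat eigenfunctions and generalized eigenfunctions together.

\begin{prop}\label{prop:modes}
The only eigenvalue of $\mb L$ with $\Re\lambda\geq0$ is $\lambda=1$. Its generalized eigenspace is spanned by $\mb g$.
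\end{prop}

\begin{proof}
Let $\Re\lambda\geq0$ and suppose that $\mb f\in\mathcal D(\mb L)$ satisfies
\[
(\mb L-\lambda)\mb f=\alpha\mb g,\qquad\text{where }\alpha=0\text{ or }\lambda=1 .
\]
In view of \eqref{eq:g}, it suffices to show that $\mb f=0$ if $\lambda\neq1$, and that $\alpha=0$ and $\mb f\in\langle\mb g\rangle$ if $\lambda=1$.

First, $\mb f$ is smooth. Indeed,
\[
\mb f=(\lambda-\mb L_0)^{-1}(\mb L'\mb f-\alpha\mb g)=\int_0^\infty e^{-\lambda\tau}\mb S_0(\tau)(\mb L'\mb f-\alpha\mb g)\,d\tau ,
\]
so by \eqref{eq:free}, $\mb f\in\cH^j$ implies $\mb f\in\cH^{j+1}$. We may therefore define $y\in C^\infty[0,1]$ by $y(|\xi|^2)=(|\xi|^2+k)f_1(\xi)$.

The function $e^{\lambda\tau}(\mb f+\alpha\tau\mb g)$ solves $\partial_\tau\Phi=\mb L\Phi$. With $q:=p/s^2$, the corresponding solution $v\in C^\infty(\Gamma)$ of \eqref{eq:lin} is given by
\[
Zv=s^{1-\lambda}\big(y(q)-\alpha\log s\big).
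\]
Since $\alpha(1-\lambda)=0$, we obtain
\begin{equation}\label{eq:Av}
Av=Z^{-1}s^{-\lambda}\big[2(1-q)y'(q)+(1-\lambda)y(q)-\alpha\big].
\end{equation}
This formula and Lemma~\ref{lem:darboux} show that $w=Av$ satisfies \eqref{eq:partner}. By Lemma~\ref{lem:partner}, $w=0$, that is,
\[
2(1-q)y'(q)+(1-\lambda)y(q)=\alpha\qquad\text{for }0\le q\le 1 .
\]

If $\lambda=1$, evaluation at $q=1$ gives $\alpha=0$. Then $y$ is constant, so $f_1$ is a multiple of $g_1$. If $\lambda\neq1$, then $\alpha=0$ and $y=c(1-q)^{(1-\lambda)/2}$. As $\Re\lambda\geq0$, the derivative of this function is unbounded unless $c=0$, so $f_1=0$. In both cases $f_2=(\lambda+1)f_1+\xi\cdot\nabla f_1$ is determined by $f_1$, and the claim follows.
\end{proof}

\subsection{Time evolution for the linearized problem}\label{sec:lin}
We use the following standard theorem on quasi-compact semigroups \cite[Theorem V.3.7]{EngNag00}.

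\begin{quote}
Let $\mb S$ be a strongly continuous semigroup on a Banach space. Assume that the distance from $\mb S(\tau)$ to the compact operators tends to $0$ as $\tau\to\infty$. Then the spectrum of the generator in $\{\Re\lambda\geq0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. If $\mb P$ is the spectral projection associated with these eigenvalues, then $\|\mb S(\tau)(1-\mb P)\|\leq Ce^{-\epsilon\tau}$ for some $C,\epsilon>0$.
\end{quote}

\begin{prop}\label{prop:decay}
There exist $\epsilon>0$ and a bounded linear functional $\Lambda$ on $\cH$, real on real pairs and with $\Lambda(\mb g)=1$, such that
\[
\mb R(\tau)\mb f:=\mb S(\tau)\mb f-e^\tau\Lambda(\mb f)\mb g\qquad\text{satisfies}\qquad\|\mb R(\tau)\mb f\|\lesssim e^{-\epsilon\tau}\|\mb f\| .
\]
\end{prop}

\begin{proof}
The quoted theorem applies by Proposition~\ref{prop:semigroup}. By Proposition~\ref{prop:modes}, the projection has the form $\mb P\mb f=\Lambda(\mb f)\mb g$, and then $\mb R(\tau)=\mb S(\tau)(1-\mb P)$. Finally, $\Lambda(\mb f)\mb g=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)\mb f$ is real if $\mb f$ is.
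\end{proof}

\subsection{Estimates for the nonlinearity}
Since $m>n/2$, the space $H^m(\B)$ is a Banach algebra. As $G$ is entire, $f_1\mapsto f_1^3G(|\xi|^2f_1^2)$ is given by a power series that converges on all of this algebra. Hence $\mb F:\cH\to\cH$ is smooth, and its derivatives are bounded on bounded sets. Since $\mb N(0)=0$ and $D\mb N(0)=0$, it follows that
\begin{equation}\label{eq:lip}
\|\mb N(\mb f)-\mb N(\tilde{\mb f})\|\lesssim\big(\|\mb f\|+\|\tilde{\mb f}\|\big)\|\mb f-\tilde{\mb f}\|\qquad\text{for }\|\mb f\|,\|\tilde{\mb f}\|\leq1 .
\end{equation}

\subsection{The abstract nonlinear Cauchy problem}
We first construct decaying solutions, subject to one scalar condition on the data.

\begin{prop}\label{prop:LP}
There is a continuous real-valued function $h$ on a neighborhood of $0$ in $\cH$ such that
\[
h(\mb f)=\Lambda(\mb f)+O(\|\mb f\|^2)
\]
and the following holds. If $h(\mb f)=0$, then \eqref{eq:duhamel} has a solution $\Phi\in C([0,\infty);\cH)$ with $\Phi(0)=\mb f$ and $\|\Phi(\tau)\|\lesssim e^{-\epsilon\tau}\|\mb f\|$.
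\end{prop}

\begin{proof}
Let $\cX$ be the Banach space of all $\Phi\in C([0,\infty);\cH)$ for which the norm $\|\Phi\|_\cX:=\sup_{\tau\ge0}e^{\epsilon\tau}\|\Phi(\tau)\|$ is finite. Define
\[
\mb K(\Phi,\mb f)(\tau):=\mb R(\tau)\mb f+\int_0^\tau\mb R(\tau-\sigma)\mb N(\Phi(\sigma))\,d\sigma-\int_\tau^\infty e^{\tau-\sigma}\Lambda\big(\mb N(\Phi(\sigma))\big)\,d\sigma\;\mb g .
\]
We have $\mb K(0,0)=0$. By Proposition~\ref{prop:decay} and \eqref{eq:lip}, there is a $C_0\geq1$ such that
\[
\|\mb K(\Phi,\mb f)-\mb K(\tilde\Phi,\tilde{\mb f})\|_\cX\leq C_0\|\mb f-\tilde{\mb f}\|+C_0\big(\|\Phi\|_\cX+\|\tilde\Phi\|_\cX\big)\|\Phi-\tilde\Phi\|_\cX
\]
for $\Phi,\tilde\Phi$ in the unit ball of $\cX$.

If $\|\mb f\|\leq1/(8C_0^2)$, then $\mb K(\cdot,\mb f)$ maps the closed ball of radius $1/(4C_0)$ to itself and is a contraction with constant $\frac12$. Its fixed point $\Phi_{\mb f}$ satisfies $\Phi_0=0$ and $\|\Phi_{\mb f}-\Phi_{\tilde{\mb f}}\|_\cX\leq2C_0\|\mb f-\tilde{\mb f}\|$. Therefore
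\[
h(\mb f):=\Lambda(\mb f)+\int_0^\infty e^{-\sigma}\Lambda\big(\mb N(\Phi_{\mb f}(\sigma))\big)\,d\sigma
\]
is continuous and has the stated expansion. By the definition of $\mb R$, the fixed point equation reads
\[
\Phi_{\mb f}(\tau)=\mb S(\tau)\mb f+\int_0^\tau\mb S(\tau-\sigma)\mb N(\Phi_{\mb f}(\sigma))\,d\sigma-e^\tau h(\mb f)\,\mb g ,
\]
which proves the last assertion.
\end{proof}

To identify the blowup time we need to compare solutions in different cones.

\begin{lemma}\label{lem:unique}
Let $T\leq T'$. If $\psi$ is a solution in $C_T$, $\tilde\psi$ is a solution in $C_{T'}$, and their data agree for $r\le T$, then $\psi=\tilde\psi$ in $C_T$.
\end{lemma}

\begin{proof}
By \eqref{eq:voc} and Fubini's theorem, a solution of \eqref{eq:duhamel} also satisfies that equation with $\mb S_0$ and $\mb L'+\mb N$ in place of $\mb S$ and $\mb N$. Since $\mb L_0\Psi_*+\mb F(\Psi_*)=0$, it follows that
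\begin{equation}\label{eq:duh0}
\Psi(\tau)=\mb S_0(\tau)\Psi(0)+\int_0^\tau\mb S_0(\tau-\sigma)\mb F(\Psi(\sigma))\,d\sigma .
\end{equation}
We have $\mb F\circ\mb D_\kappa=\kappa\,\mb D_\kappa\circ\mb F$ and $\mb W(t)\mb D_\kappa=\mb D_\kappa\mb W(\kappa t)$. So the substitution $t'=T-Te^{-\sigma}$ shows that \eqref{eq:duh0} is equivalent to
\[
u[t]=\mb W(t)u[0]+\int_0^t\mb W(t-t')\mb F(u[t'])\,dt'\qquad\text{on }\B_{T-t},\quad 0\le t<T .
\]
Here $T$ enters only through the domain. Hence the restriction of $\tilde\psi$ to $C_T$ gives a second solution of \eqref{eq:duh0} with the same initial value. It is continuous in $\cH$ because dilations are strongly continuous. As $\mb F$ is Lipschitz on bounded sets, Gronwall's inequality shows that the two solutions coincide.
\end{proof}

\subsection{Proof of the main theorem}
Let $M\geq1$ be a large constant, to be chosen independently of $\delta$. Set $\eta:=\delta/\sqrt M$ and $\mb v:=u[0]-u^{T_0}[0]$. By assumption, $\|\mb v\|_{\cH^m_{T_0+\delta}}\leq\eta/\sqrt M$.

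For $|T-T_0|\leq\eta$, the initial value of $\Phi$ in the cone $C_T$ is
\[
\mb f_T:=\mb D_Tu[0]-\Psi_*=\mb D_T\mb v+\mb D_{T/T_0}\Psi_*-\Psi_* .
\]
This depends continuously on $T$ in $\cH$. By \eqref{eq:dg}, Taylor's theorem, and the bound $\eta^2\leq\eta/\sqrt M$,
\[
\mb f_T=\frac{2\sqrt k}{T_0}(T-T_0)\,\mb g+O\big(\eta/\sqrt M\big).
\]
In particular $\|\mb f_T\|\lesssim\eta$. For large $M$, Proposition~\ref{prop:LP} thus applies and gives
\[
h(\mb f_T)=\frac{2\sqrt k}{T_0}(T-T_0)+O\big(\eta/\sqrt M\big).
\]
If $M$ is large, this has opposite signs at $T=T_0\pm\eta$. By the intermediate value theorem, $h(\mb f_T)=0$ for some $T\in[T_0-\delta,T_0+\delta]$.

For this $T$, Proposition~\ref{prop:LP} provides a solution $\psi$ in $C_T$ with the given data and
\begin{equation}\label{eq:final}
\|\Phi(\tau)\|\lesssim\eta\,e^{-\epsilon\tau}\lesssim\frac{\delta}{\sqrt M}\,(T-t)^\epsilon .
\end{equation}
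The solution is unique by Lemma~\ref{lem:unique}. Since $\Phi(\tau)=\mb D_{T-t}(u[t]-u^T[t])$ and $n=d+2$, the left-hand sides in part (2) of the theorem equal $\|\phi_1(\tau)\|_{\dot H^j(\B)}$ and $\|\phi_2(\tau)\|_{\dot H^\ell(\B)}$. The stated bounds follow from \eqref{eq:final} for $M$ large.

It remains to show that $T=T_{\psi[0]}$. Clearly $T\leq T_{\psi[0]}$. By \eqref{eq:final} and the embedding $H^m(\B)\subset C(\overline\B)$,
\[
(T-t)\,u(t,0)=f_0'(0)+\phi_1(\tau,0)\longrightarrow\frac{2}{\sqrt k}\qquad\text{as }t\to T^- ,
\]
so $u(t,0)$ is unbounded. If there were a solution $\tilde\psi=r\tilde u$ with the same data in a cone $C_{T'}$ with $T'>T$, then $\tilde u(t,0)$ would be bounded on $[0,T]$. This contradicts Lemma~\ref{lem:unique}. Hence $T=T_{\psi[0]}$, and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Reality of the eigenvalues}\label{app}

\noindent
The following consequence of \eqref{eq:rec} is not needed for Theorem~\ref{thm:main}. It answers the question from \cite{Biz05} mentioned in the introduction.

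\begin{prop}
Let $d\geq3$ and $\lambda\in\mathbb C$. If $\mb L\mb f=\lambda\mb f$ for a nonzero smooth radial pair $\mb f$ on $\overline\B$, then $\lambda$ is real.
\end{prop}

\begin{proof}
Suppose $\Im\lambda\neq0$. Define $y$, $v$ and $w=Av$ as in the proof of Proposition~\ref{prop:modes}, with $\alpha=0$. Steps 1 and 2 in the proof of Lemma~\ref{lem:partner} require only that $\mu_j\neq0$, so \eqref{eq:rec} and \eqref{eq:radius} hold. Put
\[
\pi_0:=1,\qquad \pi_{j+1}:=\frac{2j+k+6}{2a(j+1)}\,\pi_j .
\]
Multiply \eqref{eq:rec} by $\pi_j\overline{b_j}$ and sum over $j$. All series converge absolutely, by \eqref{eq:radius} and because $\pi_{j+1}/\pi_j\to1/a<1$. The left-hand side becomes $2\sum_j\pi_j(2j+k+6)\Re(\overline{b_j}b_{j+1})$, which is real. Taking imaginary parts, we obtain
\[
\Im\lambda\,\sum_{j\geq0}\pi_j\Big(k+\frac{4a}{|\mu_j|^2}\Big)|b_j|^2=0 .
\]
Hence $w=0$, and \eqref{eq:Av} gives $y=c(1-q)^{(1-\lambda)/2}$. The exponent is not real, so $y$ is smooth at $q=1$ only if $c=0$. Then $\mb f=0$, a contradiction.
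\end{proof}

\end{document}
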